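\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\sD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
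\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\title{Compactifications of the space of plane curves with arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\pagestyle{plain}
\tableofcontents

\section{Introduction}

Our purpose is to find the weights for which Hacking's description of the compactified space of plane curves remains true. Fix $d\ge 4$ and a real number $\frac3d<\alpha\le 1$. Let $\cK^\alpha$ be the moduli stack of surface pairs $(X,D)$ with $K_X+\alpha D$ semi-log-canonical (slc) and ample \cite{KSB}, \cite{Ko1}. Let $\cM_d^\alpha\subset\cK^\alpha$ be the closure of the locus of pairs $(\bP^2,C)$ with $C$ smooth of degree $d$. We give both stacks their reduced structure.

Hacking \cite{Ha1}, \cite{Ha2} studied the limit $\cM_d$ of $\cM_d^\alpha$ as $\alpha$ decreases to $\frac3d$. His main result on this proper stack says that, for $3\nmid d$:
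\begin{enumerate}
\item[(i)] every surface $X$ that occurs is semi-log-terminal (slt);
\item[(ii)] $X$ has unobstructed $\bQ$-Gorenstein deformations;
\item[(iii)] so does the pair $(X,D)$, and hence $\cM_d$ is smooth.
\end{enumerate}
For larger weights, $\cM_d^\alpha$ changes at finitely many rational walls \cite{ABIP}, so irrational weights represent all the open chambers. The explicit results we know of there concern small degrees: see Hassett \cite{Has} for quartics and DeVleming \cite{De} for the first walls for quintics. In the other direction, the weight $\alpha=\frac3d$ is treated in \cite{ABB}.

Our first theorem extends (i) to all degrees and all weights.

\begin{thm}\label{thm-count}
Let $d\ge4$, $\frac3d<\alpha\le1$, $k=\lfloor 1/\alpha\rfloor$ and $(X,D)\in\cM^\alpha_d$. Every point of $X\setminus D$ at which $X$ is not slt is a degenerate cusp or a simple elliptic singularity of degree $9$. The number of these points is at most
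$$h^0(\bP^2,\cO(d-3k-3)).$$
The bound is attained for every $d$ and $\alpha$.
\end{thm}

\begin{thm}\label{thm-range}
Let $\alpha$ be irrational. All the surfaces occurring in $\cM_d^\alpha$ are slt if and only if
$$\alpha<\frac{1}{\lfloor d/3\rfloor}.$$
In this case each of them is a tree of normal rational surfaces glued along disjoint smooth rational curves, and has unobstructed $\bQ$-Gorenstein deformations.
\end{thm}

This range is empty exactly when $3\mid d$, which recovers Hacking's dichotomy. For $d=5$ it is the whole interval $(\frac35,1)$.

One would hope that (iii) holds in the same range. This is false. The range has length at least $3/d^2$, whereas (iii) persists only on an interval of length $(1+o(1))/d^3$.

\begin{thm}\label{thm-wall}
Write $g=\gcd(3,d)$ and $\alpha=\frac3d+\lambda\frac{g}{d^3}$.
\begin{enumerate}
\item If $0<\lambda\le d^2/(d^2+5)$, then $\cM^\alpha_d$ and $\cM_d$ parametrise the same pairs.
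\item Fix $1<\lambda_1<\lambda_2$. For all $d\gg0$ and $\lambda_1\le\lambda\le\lambda_2$ there is a pair in $\cM_d^\alpha$, not in $\cM_d$, which also lies on another irreducible component of $\cK^\alpha$.
\item Let $3\nmid d$ and $d\gg0$. If $\lambda\ge100$ and $\alpha<1/\lfloor d/3\rfloor$ is irrational, then the normalisation of $\cM^\alpha_d$ has a singularity which is not a quotient singularity.
\end{enumerate}
In particular, the first wall lies at $\frac3d+(1+o(1))\frac{g}{d^3}$.
\end{thm}

We do not determine the first wall exactly for a given $d$. Nor do we locate, between the bounds in (1) and (3), the weight at which the component $\cM_d^\alpha$ itself first becomes singular.

The paper is arranged as follows. Section~\ref{setup} fixes notation. In Section~\ref{sing} we list the singularities of an slc degeneration of $\bP^2$. The classifications in \cite{Ma}, \cite{Ha1} and \cite{HP} concern surfaces with $-K_X$ ample, which fails past the first wall. We use instead the theorem of Shevchishin and Nemirovski that $\bP^2$ contains no Lagrangian Klein bottle. For earlier uses of Lagrangian vanishing cycles to obstruct degenerations, see \cite{Bi} and \cite{ES}.

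In Section~\ref{count} we bound the number of non-slt points by applying vanishing theorems to $D+(k+1)K$; divisors of this form also appear in \cite{Ko2}. In Section~\ref{range} we prove Theorem~\ref{thm-range}. The deformation theory is Hacking's, and an inequality of Wahl takes the place of the ampleness of $-K_X$. Section~\ref{wall} proves Theorem~\ref{thm-wall}(1). Section~\ref{examples} contains the toric examples which give all the sharpness statements. They come from intersecting a subdivision of a Newton polygon with a smaller polygon, as in Alexeev's work on weighted hyperplane arrangements \cite{Al}.

\section{Stable degenerations}\label{setup}

\begin{notn}
We work over $\bC$. Let $0\in T$ be the germ of a smooth curve with parameter $t$; in analytic arguments it is a small disc. For a family $\cX/T$ we write $X$ for the special fibre and $X_t$ for a general fibre. For an slc surface $X$, let $\Delta$ be the double curve and $(X^\nu,\Delta^\nu)$ the normalisation. We call $X$ \emph{slt} where $(X^\nu,\Delta^\nu)$ is plt, and we call the remaining points \emph{strictly slc}. An analytic branch of $\Delta$ at a point $P$ is \emph{folded} if a small loop around $P$ in the branch interchanges the two sheets of $X$.
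\end{notn}

\begin{defn}
A \emph{degeneration} is a flat projective family $\cX/T$ such that $X_t\cong\bP^2$, $X$ is slc and $K_\cX$ is $\bQ$-Cartier. An \emph{$\alpha$-stable degeneration} is a degeneration together with the closure $\sD$ of a family of smooth curves of degree $d$, such that $K_\cX+X+\alpha\sD$ is log canonical and ample.
\end{defn}

\begin{prop}\label{prop-known}
Let $\cX/T$ be a degeneration.
\begin{enumerate}
\item $(\cX,X)$ is log canonical and $\cX$ is canonical. The index one covers of $\cX$ restrict to those of $X$. The log canonical centres of $(\cX,X)$ are the components of $X$, the components of $\Delta$, and the strictly slc points.
\item $\Cl(\cX)\otimes\bQ$ is spanned by $K_\cX$ and the components of $X$. Moreover $H^1(\cO_X)=0$.
\item A non-normal point of $X$ is of type $(xy=0)\subset\frac1r(1,-1,a)$ with $(a,r)=1$, a pinch point, a degenerate cusp, or a $\mu_2$ quotient of a degenerate cusp. In the last case, either a branch of $\Delta$ is folded, or $(X^\nu,\Delta^\nu)$ has a \emph{dihedral point}, that is, a non-plt point at which $\Delta^\nu$ is smooth.
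\end{enumerate}
\end{prop}

\begin{proof}
These facts are standard: see \cite[Sections 4, 5]{KSB} and \cite[Theorem 3.8, Remark 3.9, Lemma 5.4, Section 10]{Ha1}. For the vanishing, $\cX$ has rational singularities and is birational to $\bP^2\times T$, so $H^1(\cO_\cX)=H^2(\cO_\cX)=0$.
\end{proof}

In an $\alpha$-stable degeneration $\sD$ is $\bQ$-Cartier, so by (1) it avoids the strictly slc points.

\begin{lem}\label{lem-reduce}
Let $(X,D)\in\cM^\alpha_d$. If $\alpha$ is irrational, $(X,D)$ is the special fibre of an $\alpha$-stable degeneration. In general, $X\setminus D$ is an open subset of the special fibre of an $\alpha'$-stable degeneration with $\lfloor1/\alpha'\rfloor=\lfloor1/\alpha\rfloor$.
\end{lem}

\begin{proof}
Choose a smoothing $(\cX,\sD)/T$ with $K_\cX+X+\alpha\sD$ log canonical and ample. If $\alpha$ is irrational, both $K_\cX$ and $\sD$ are $\bQ$-Cartier, because $K_\cX+\alpha\sD$ is $\bR$-Cartier. In general $(\cX,\alpha\sD)$ is plt, so the small modification $\Proj_\cX\bigoplus_{m\ge0}\cO(-m\sD)$ exists \cite{BCHM}. It is an isomorphism away from $\sD$, and it is $(\alpha-\epsilon)$-stable for $0<\epsilon\ll1$.
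\end{proof}

\section{The singularities of the degenerate surfaces}\label{sing}

\begin{thm}\label{thm-sing}
Let $\cX/T$ be a degeneration. Every singularity of $X$ is one of the following:
\begin{enumerate}
\item $\frac1{n^2}(1,na-1)$ with $(a,n)=1$;
\item $(xy=0)\subset\frac1r(1,-1,a)$ with $(a,r)=1$;
\item a degenerate cusp;
\item a simple elliptic singularity of degree $9$.
\end{enumerate}
In particular $K_\cX$ is Cartier at every strictly slc point of $X$.
\end{thm}

\begin{thm}[\cite{Sh}, \cite{Ne}]\label{thm-klein}
No K\"ahler form on $\bP^2$ admits an embedded Lagrangian Klein bottle.
\end{thm}

This is usually stated for the Fubini--Study form. By Moser's theorem every K\"ahler form on $\bP^2$ is symplectomorphic to a multiple of that form.

\begin{lem}\label{lem-klein}
Let $\cX/T$ be a degeneration.
\begin{enumerate}
\item[(a)] No branch of $\Delta$ is folded.
\item[(b)] No smooth rational component of $\Delta$ contains two points of type $(xy=0)\subset\frac12(1,1,1)$.
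\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a component $\Gamma$ of $\Delta$ violates (a) or (b). We construct a Lagrangian Klein bottle in $X_t$. In case (b) it resembles the visible Klein bottles of \cite{Ev}.

Let $s$ be a section of a very ample line bundle $\cA$ on $\cX$, let $V$ be the affine open set $(s\ne0)$, and let $z$ be a regular function on $V$. We choose these as follows. In case (a), $z$ restricts to a local coordinate on the folded branch, which is smooth because $\Delta$ is seminormal. After scaling $z$, the loop $\gamma=(|z|=1)$ in this branch is small. In case (b), $z$ identifies $\Gamma\cap V$ with $\bA^1$, the two given points are $z=\pm2$, and $X$ is normal crossing along the interior of the arc $\gamma=[-2,2]$.

\emph{Step 1. A normal form near $\gamma$.}
Let $U$ be a small neighbourhood of $\gamma$ in $\cX$. Let $\tilde U\to U$ be the double cover $w^2=z$ in case (a), and the index one cover in case (b). Let $\iota$ be the covering involution. The cover is \'etale over $t\ne0$. The preimage of $\Gamma$ is an annulus with coordinate $w$, where $z=w+w^{-1}$ in case (b), and the preimage of $\gamma$ is the circle $|w|=1$. The special fibre of $\tilde U$ consists of two smooth sheets meeting transversally along this annulus.

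On a Stein neighbourhood of the circle we can choose functions $w,x,y$ which identify the special fibre with $(xy=0)$, and for which
$$\iota(w,x,y)=(-w,y,x)\ \text{ in case (a)},\qquad \iota(w,x,y)=(w^{-1},-x,-y)\ \text{ in case (b)}.$$
In case (a), choose $x$ and put $y=\iota^*x$. In case (b), extend $w$ arbitrarily and replace it by $w/\sqrt{w\,\iota^*w}$. The two conormal bundles of the annulus have anti-invariant generators, because $\iota$ acts by $-1$ on their fibres at both fixed points; these give $x$ and $y$.

Now $\tilde U$ is a hypersurface $xy=tf(w,x,y,t)$ with $f$ invariant. Apply the Morse lemma in $(x,y)$, with parameters $(w,t)$. Its usual proof, by a translation and the square root of a matrix close to the identity, involves no choices. It is therefore valid along the whole circle and equivariant. So we may assume
$$\tilde U=(xy=h(w,t)),\qquad h(w,0)=0.$$
The function $h$ has no zeros with $t\neq0$, since $X_t$ is smooth.

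For small $t\ne0$, the set $\Lambda=(|w|=1,\ |x|=|y|)$ is a torus in the fibre $\tilde U_t$, with coordinates $(\arg w,\arg x)$. The involution acts on $\Lambda$ freely and reverses its orientation. Thus $\Lambda/\iota\subset X_t$ is a Klein bottle, which tends to $\gamma$ as $t\to0$. The function
$$\psi=|w|^2+|w|^{-2}+|x|^2+|y|^2$$
descends to $U$. The torus $\Lambda$ is Lagrangian for $dd^c\psi$: it is invariant under the Hamiltonian circle action $(e^{i\theta}x,e^{-i\theta}y)$ and lies in a level set of the moment map.

\emph{Step 2. A K\"ahler form.}
It remains to find a K\"ahler form on $X_t$ which is a multiple of $dd^c\psi$ near $\gamma$. Call a continuous metric on $\cA$ \emph{positive} if it is smooth with positive curvature on each fibre $t\ne0$. We use the following operation twice.

Let $\varphi$ be a potential for a positive metric on an open set $U'$, and let $B\subset U'$ be compact. Suppose that $\max_B\varphi<c'<c$ and that $(\varphi\le c)$ is proper over $T$. Let $\psi'$ be continuous on $U'$, and smooth and strictly plurisubharmonic on the fibres $t\ne0$. Replace $\varphi$ by a regularised maximum of $\varphi$ and $c'+\epsilon\psi'$, with $\epsilon$ small. After shrinking $T$, this gives a positive metric with curvature $\epsilon\,dd^c\psi'$ near $B$.

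Let $f_1,\dots,f_n$ generate the ideal of $\Gamma$ in $V$. Put $\rho=\rho_0+\sum|f_i|^2$, where $\rho_0=|z|^2$ in case (a), and $\rho_0=(\operatorname{Im}z)^2+\delta(\operatorname{Re}z)^2$ with $0<\delta\ll1$ in case (b). In case (b), $\min_{\partial U}\rho>\max_\gamma\rho$. In case (a) the same holds after subtracting $\log|z|^2$, which is pluriharmonic near $\overline U$.

Start with a Fubini--Study metric and its potential $\varphi_0=-\log\|s\|^2$ on $V$. Apply the operation with $B=\overline U$ and $\psi'=\rho+\epsilon'\varphi_0$, where $0<\epsilon'\ll1$. The new metric has a potential on $U$ with a compact sublevel set containing $\gamma$ in its interior. So we may apply the operation again, with $B=\gamma$ and $\psi'=\psi$. The result contradicts Theorem~\ref{thm-klein}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sing}]
We begin with the non-normal points. Lemma~\ref{lem-klein}(a) excludes folded branches, and hence pinch points. By Proposition~\ref{prop-known}(3) it remains to exclude a dihedral point $P\in X^\nu$.

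After base change, the semistable minimal model program \cite[Chapter 7]{KM} gives a crepant morphism $\cY\to\cX$ from a degeneration with $(\cY,Y)$ dlt. Let $E$ be the component of $Y$ dominating the component of $X^\nu$ through $P$, and let $C\subset E$ be the double curve. Then $(E,C)$ is dlt and crepant over $(X^\nu,\Delta^\nu)$.

The different of $\Delta^\nu$ has coefficient $1$ at $P$. Hence the point over $P$ on the strict transform of $\Delta^\nu$ is a node of $C$, and the second branch there is exceptional. Each component $\Gamma$ of $C$ lying over $P$ is a smooth rational curve with $(K_E+C)\cdot\Gamma=0$. By adjunction, if $\Gamma$ contains a node of $C$, it also contains either a second node or two $A_1$ points of $E$. Follow the resulting chain. The exceptional locus over $P$ is a tree and $\Delta^\nu$ has only one branch at $P$, so the chain cannot close up. Its last curve contains two $A_1$ points of $E$. This contradicts Lemma~\ref{lem-klein}(b) for $\cY$.

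A normal log terminal singularity is of type (1) by \cite[Lemma 7.4]{Ha1}.

Finally let $P$ be a normal strictly log canonical point. Take a small $\bQ$-factorialisation of $\cX$; it is an isomorphism near $P$ by Proposition~\ref{prop-known}(2). Run a $K_\cX$ minimal model program over $T$, and let $f$ be one of its extremal contractions. The set $W=\{P\}\sqcup\Delta$ is a union of log canonical centres of $(\cX,X)$, and $-(K_\cX+X)$ is $f$-ample. So $R^1f_*I_W=0$ \cite[Theorem 8.1]{Fu}, and $W$ meets each fibre of $f$ in a connected set. Thus the fibre $F$ through $P$ is disjoint from $\Delta$.

Suppose that $f$ is birational and that $F$ contains a curve $l$. Then $l$ has degree zero on each component of $X$. Modulo these components, the pullback under $f$ of an ample divisor is a positive multiple of $-K_\cX$. It is therefore positive on $l$, which is absurd. Hence the program never changes a neighbourhood of $P$. It ends with the contraction $\cX\to T$, for which $F=X$. At that stage $X$ is normal and $-K_X$ is ample, so $X$ is an elliptic cone of degree $9$ by \cite[Theorem 7.2]{Ha1}.
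\end{proof}

\section{Bounding the number of strictly slc points}\label{count}

\begin{notn}\label{notn-L}
Let $(\cX,\sD)$ be an $\alpha$-stable degeneration. Put $k=\lfloor1/\alpha\rfloor$, $\beta=1-k\alpha$ and $L=\sD+(k+1)K_\cX$. Then $k\ge1$, $0\le\beta<\alpha$, and
\begin{equation}\label{eq-L}
L=K_\cX+\beta\sD+k(K_\cX+\alpha\sD).
\end{equation}
\end{notn}

\begin{prop}\label{prop-count}
$X$ has at most $h^0(\bP^2,\cO(d-3k-3))$ strictly slc points.
\end{prop}

\begin{proof}
Let $P_1,\dots,P_n$ be these points. They do not lie on $\sD$, so $L$ is Cartier at each of them by Theorem~\ref{thm-sing}. Let $G$ be a general sufficiently ample divisor through the $P_i$, and put
$$\Theta=(1-\epsilon)X+\beta\sD+\delta G,\qquad 0<\epsilon\ll\delta\ll1.$$
The pair $(\cX,\Theta)$ is klt away from the $P_i$. It is not klt at the $P_i$, since they are log canonical centres of $(\cX,X)$. By \eqref{eq-L}, the divisor $A=L-K_\cX-\Theta$ is ample.

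Let $f\colon\cW\to\cX$ be a log resolution and put $\cF=f_*\cO(K_\cW+\lceil f^*A\rceil)\subset\cO(L)$. Kawamata--Viehweg vanishing gives $H^1(\cF)=0$. On the klt locus we have $K_\cW+\lceil f^*A\rceil\ge\lfloor f^*L\rfloor$, so $\cF=\cO(L)$ there. At $P_i$, the sheaf $\cF$ is the product of $\cO(L)$ with the multiplier ideal of $\Theta$, which is nontrivial. Therefore
$$H^0(\cX,\cO(L))\longrightarrow\bigoplus_{i=1}^n\cO(L)\otimes\bC(P_i)$$
is surjective. The left hand side is a free $\cO_T$-module of rank $h^0(\bP^2,\cO(d-3k-3))$, and $t$ annihilates the right hand side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-count}]
Combine Lemma~\ref{lem-reduce}, Theorem~\ref{thm-sing} and Proposition~\ref{prop-count}. The bound is attained in Example~\ref{ex-sharp}.
\end{proof}

\section{Simplifications in the case $\alpha<1/\lfloor d/3\rfloor$}\label{range}

The bound of Theorem~\ref{thm-count} vanishes exactly when $k\ge\lfloor d/3\rfloor$. This proves the first assertion of Theorem~\ref{thm-range}. The rest is contained in the following result.

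\begin{thm}\label{thm-tree}
Let $(\cX,\sD)$ be an $\alpha$-stable degeneration with $\alpha\le1/\lfloor d/3\rfloor$.
\begin{enumerate}
\item $\Delta$ is a disjoint union of smooth rational curves, the components of $X$ are normal and rational, and the dual graph of $X$ is a tree.
\item A component containing $v$ double curves has Picard number at most $v$, with at most one exception, which has Picard number $v+1$.
\item $X$ has unobstructed $\bQ$-Gorenstein deformations.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (1)]
By Proposition~\ref{prop-count}, $X$ has only singularities of types (1) and (2) of Theorem~\ref{thm-sing}. So $\Delta$ is smooth. We use Notation~\ref{notn-L} and put $\sL=\cO_\cX(L)\otimes\cO_X$. This sheaf is $S_2$ by \cite[Corollary 5.25]{KM}. We have $H^0(\cO_\cX(L))=0$ because $L$ has negative degree on $X_t$, and $H^1(\cO_\cX(L))=0$ by \eqref{eq-L}. Hence $H^0(\sL)=0$.

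At a point of $\Delta$, the index one cover of $\cX$ is a three-dimensional hypersurface germ, so its punctured neighbourhood is simply connected. The pullback of $L$ is $\bQ$-Cartier, and Cartier away from the point, so it is Cartier. We obtain an exact sequence
$$0\to\nu_*\cO_{X^\nu}(L-\Delta^\nu)\to\sL\to\cO_\Delta(\lfloor L|_\Delta\rfloor)\to0,$$
where $\nu$ is the normalisation map. By \eqref{eq-L} and Kawamata--Viehweg vanishing for the klt pair $(X^\nu,\beta D^\nu)$, the first term has no $H^1$. So the last term has no sections.

Let $\Gamma$ be a component of $\Delta$, containing points $P_i$ of index $r_i>1$. By \eqref{eq-L}, the degree of $L|_\Gamma$ exceeds that of $K_\Gamma+\sum(1-\frac1{r_i})P_i$. The fractional part of $L|_\Gamma$ is at most $\sum(1-\frac1{r_i})P_i$. So $\deg\lfloor L|_\Gamma\rfloor>\deg K_\Gamma$. Since this divisor has no sections, Riemann--Roch gives $\Gamma\cong\bP^1$.

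The double cover $\Delta^\nu\to\Delta$ is \'etale, hence trivial. The sequence
$$0\to\cO_X\to\nu_*\cO_{X^\nu}\to\cO_\Delta\to0$$
and the vanishing $H^1(\cO_X)=0$ now show that the dual graph is a tree and that $H^1(\cO_{X^\nu})=0$. In particular the components are normal. They are ruled, being components of a specialisation of $\bP^2$, and they have quotient singularities. So they are rational.
\end{proof}

Let $\cX'\to\cX$ be a small $\bQ$-factorialisation. It is a degeneration. By the description of the log canonical centres, $X'$ is slt and its double curves and components map birationally onto those of $X$. So (1) holds for $X'$. In the next two lemmas $Y$ is a component of $X'$ and $C=\sum C_i$ is its double curve.

\begin{lem}\label{lem-root}
There is a component of $X'$, the \emph{root}, with the following properties.
\begin{enumerate}
\item On the root, all $C_i^2<0$. The orthogonal complement of the $C_i$ in $H^2(Y,\bQ)$ is spanned by a nef and big class $N$ with $K_Y\cdot N<0$.
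\item On any other component, let $C_0$ be the double curve leading towards the root. Then $C_0^2>0$, $C_i^2<0$ for $i\neq0$, and the $C_i$ span $H^2(Y,\bQ)$.
\end{enumerate}
The two self-intersection numbers of each double curve have sum zero.
\end{lem}

\begin{proof}
Suppose that $\cX'$ has equation $xy=t^m$ generically along $\Gamma=Y\cap Y'$. Then $Y'|_Y=\frac1m\Gamma$, and the last assertion follows from $X'\cdot\Gamma=0$.

A collection of classes on the components comes from $H^2(X',\bQ)=H^2(\cX',\bQ)$ if their degrees agree on each double curve. As the dual graph is a tree, any class on $Y$ can be extended by multiples of ample classes on the other components. So $H^2(\cX',\bQ)\to H^2(Y,\bQ)$ is surjective.

Let $\xi\ne0$ be a class on $Y$ orthogonal to all the $C_i$. Extend it by zero, and let $\xi_t$ be the resulting class on $X_t$. Then $\xi_t\cdot\zeta|_{X_t}=\xi\cdot\zeta|_Y$ for all $\zeta\in H^2(\cX',\bQ)$. Hence $\xi_t\ne0$. Since $X_t\cong\bP^2$, we get $\xi^2=\xi_t^2>0$. Moreover $K_Y\cdot\xi$ and $A\cdot\xi$ have opposite signs, where $A$ is ample on $\cX'$.

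In particular no $C_i$ has square zero. By the Hodge index theorem, at most one $C_i$ has positive square, and if one does, the $C_i$ span $H^2(Y,\bQ)$. If none does, their orthogonal complement is a line. It is spanned by a nef and big class $N=A|_Y+\sum b_iC_i$ with $b_i>0$, and $K_Y\cdot N<0$.

Each double curve has positive square on exactly one side, and a tree has one more vertex than it has edges. So exactly one component has no positive double curve. Take this as the root. The rest follows by induction on the distance from it.
\end{proof}

We put $C_0=0$ on the root, and $N=C_0$ on the other components.

\begin{thm}[Wahl \cite{Wa}, Bhupal--Stipsicz \cite{BS}]\label{thm-wahl}
Consider a normal surface singularity whose minimal good resolution graph is star-shaped, with a rational central curve of square $-b$ and $n\ge3$ arms of types $r_i/q_i$. Put
$$e=b-\sum\frac{q_i}{r_i},\qquad\chi=n-2-\sum\frac1{r_i}.$$
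If the singularity has a smoothing with Milnor number zero, then $\chi<e$.
\end{thm}

In Wahl's terms, the graded discrepancy $-1-\chi/e$ exceeds $-2$. This can be read off from the list in \cite{BS}: we have $e-\chi=b-n+2-\sum(q_i-1)/r_i$, and in every listed graph $b-n+2$ is positive and at least the number of arms with $q_i>1$. Singularities with $\chi>0$ do occur on degenerations of $\bP^2$, see \cite{CU}.

\begin{lem}\label{lem-negative}
$K_Y\cdot N<0$ on every component $Y$ of $X'$.
\end{lem}

\begin{proof}
This holds on the root. Assume it for $Y$, and let $Y'$ be a neighbour of $Y$ further from the root. Put $\Gamma=Y\cap Y'$ and $\chi=K_{X'}\cdot\Gamma$, and let $-e<0$ be the square of $\Gamma$ on $Y$. Then $K_{Y'}\cdot\Gamma=\chi-e$. So we must show that $\chi<e$, and we may assume $\chi>0$. Then $\Gamma$ contains at least three singular points of $Y$.

Let $\pi\colon Y\to\bar Y$ be the analytic contraction of the negative double curves. We have $H^0(K_{\bar Y})=0$ because $K_Y\cdot N<0$, so $H^2(\cO_{\bar Y})=0$. Together with $H^1(\cO_Y)=0$, this gives $R^1\pi_*\cO_Y=0$. Thus $\pi(\Gamma)$ is a rational singularity with star-shaped graph, and its invariants are our $e$ and $\chi$. By Theorem~\ref{thm-wahl}, it suffices to smooth it with Milnor number zero.

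Let $X''$ be the union of the components beyond $\Gamma$. By Lemma~\ref{lem-root}(2), each of them carries an ample class $a_0C_0-\sum_{i\ne0}a_iC_i$ with all $a_i>0$. Scale these classes so that each double curve receives the same coefficient $a$ from both sides. Let $Z$ be the $\bQ$-divisor supported on $X''$ whose coefficient increases by $ma$ on crossing a double curve $xy=t^m$ away from the root. Then $-Z$ restricts to the chosen ample classes. By Grauert's criterion there is an analytic morphism $\phi\colon\cX'\to\bar\cX$ contracting $X''$ to a point.

We have $H^1(\cO_{X''})=0$ and $R^1\pi_*\cO_Y=0$, so $R^1\phi_*\cO_{X'}=0$. Nakayama's lemma gives $R^1\phi_*\cO_{\cX'}=0$. Hence the special fibre of $\bar\cX$ has structure sheaf $\phi_*\cO_{X'}$, which agrees with $\cO_{\bar Y}$ near the point. So $\bar\cX$ is a smoothing of $\pi(\Gamma)\in\bar Y$. The singularity is rational, so the intersection form of the Milnor fibre is negative definite \cite{St}. But the Milnor fibre lies in $\bP^2$. Therefore the Milnor number is zero.
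\end{proof}

\begin{lem}\label{lem-H2}
$H^2(T_X)=0$.
\end{lem}

\begin{proof}
By Serre duality we must show that any $\sigma\in\Hom(T_X,\omega_X)$ is zero. At a general point of $\Delta$ we have $X=(xy=0)\subset\bA^3_{x,y,z}$, and $T_X$ is generated by $x\partial_x$, $y\partial_y$ and $\partial_z$. The section $\sigma(x\partial_x)$ is killed by $y$, so it is divisible by $x$. Hence on the sheet $(y=0)$,
$$\sigma=(f_1\,dx+f_2\,dz)\otimes\omega$$
with $f_1,f_2$ regular and $\omega$ a generator of $\omega_X$. If $\sigma$ vanishes on the other sheet, then $x$ divides $f_2$.

So on each component $(Y,C)$ of $X$, $\sigma$ gives a section $\sigma_Y$ of $(\Omega_Y\otimes\cO(K_Y+C))^{\vee\vee}$. The same is true on the components of $X'$. Indeed, the exceptional curves of $X'\to X$ are crepant, so they lie over $\Delta$. There the cyclic cover of a component defined by $K_Y+C$ is smooth, and its normalised pullback to the component of $X'$ is \'etale in codimension one. We can therefore pull back $\sigma_Y$ on these covers.

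Suppose $\sigma\ne0$, and let $Y$ be a component of $X'$ closest to the root with $\sigma_Y\ne0$. By the local calculation, $\sigma_Y$ defines an injection
$$\cO_Y(M)\hookrightarrow\Omega_Y(\log C_0)^{\vee\vee},\qquad M=-(K_Y+C)+C_0.$$
By Lemma~\ref{lem-root} we can write $M\equiv aN+\sum c_iC_i$, the sum being over the negative double curves. Here $a>0$, because $M\cdot N=-K_Y\cdot N>0$, and $c_i$ has the sign of $(K_Y+C)\cdot C_i$. The curves with $c_i<0$ are $(K_Y+C)$-negative. Contracting them gives a projective plt pair on which the image of $M$ is big. This contradicts the Bogomolov--Sommese theorem \cite[Theorem 7.2]{GKKP}: on a projective log canonical pair, a $\bQ$-Cartier rank one subsheaf of the reflexive logarithmic $1$-forms has Kodaira dimension at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tree}(2) and (3)]
Part (2) follows from Lemma~\ref{lem-root}. By \cite[Section 10]{Ha1}, part (3) follows from the vanishing of $H^0(\cT^2_{QG})$, $H^1(\cT^1_{QG})$ and $H^2(T_X)$. The index one covers are hypersurfaces, so $\cT^2_{QG}=0$. Apart from isolated points, $\cT^1_{QG}$ is a line bundle on $\Delta$. Its degree on a component is the sum of the two self-intersection numbers \cite[Lemma 12.3]{Ha1}. This sum is zero on $X'$, hence nonnegative on $X$, so $H^1(\cT^1_{QG})=0$. Lemma~\ref{lem-H2} completes the proof.
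\end{proof}

\section{Bounding the first wall}\label{wall}

\begin{thm}\label{thm-lct}
Let $(X,D)\in\cM_d$ and $g=\gcd(3,d)$. The log canonical threshold $\gamma$ of $D$ satisfies
$$\gamma\ge\frac3d+\frac{g}{d(d^2+5)}.$$
\end{thm}

Theorem~\ref{thm-wall}(1) follows. Indeed, for the weights considered there, the limit in $\cM_d$ of a family of smooth plane curves is $\alpha$-stable, and stable limits are unique.

\begin{proof}
By \cite[Section 2]{Ha1}, $D$ is ample, $D^2=d^2$, $\gamma>\frac3d$, and $\frac1g(dK_X+3D)\sim0$. We must show that $d\gamma-3\ge g/(d^2+5)$. If $\gamma=1/j$ for an integer $j$, then $d\gamma-3=(d-3j)/j\ge g/j$, and we are done. So assume $1/\gamma\notin\bZ$.

We use the following form of adjunction. Let $(Y,C)$ be plt at a point of $C$ of index $r$, where $D$ and $C$ have local intersection number $j/r$. Then the different of $\gamma D$ on $C$ has coefficient
\begin{equation}\label{eq-diff}
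1-\frac{1-\gamma j}{r},
\end{equation}
and this is not equal to $1$.

The threshold is attained on some component $(Y,C)$ of $(X^\nu,\Delta^\nu)$. It is not attained along a component of $D$, since $1/\gamma\notin\bZ$. It is not attained at a point of $C$, by \eqref{eq-diff} and inversion of adjunction. So it is attained at a point $P\in D\setminus C$, which is smooth or a cyclic quotient singularity.

Take a dlt modification of $(Y,\gamma D)$ at $P$. Run the minimal model program over $Y$ for the canonical divisor plus the reduced exceptional divisor. It contracts every exceptional curve, as $P$ is log terminal. Let $\pi\colon\tilde Y\to Y$ be its last step, with exceptional curve $E\cong\bP^1$. Then $(\tilde Y,E)$ is plt near $E$, and
$$K_{\tilde Y}+C+E=\pi^*(K_Y+C)+aE,\qquad\tilde D=\pi^*D-mE,\qquad\gamma=a/m,$$
where $\tilde D$ is the strict transform. Put $b=da-3m>0$. Then
\begin{equation}\label{eq-b}
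d(K_{\tilde Y}+C+E)+3\tilde D\equiv bE.
\end{equation}
Since $\frac1g(d(K_Y+C)+3D)$ is Cartier, $b/g$ is an integer. So $b\ge g$.

The local fundamental group of $P$ is cyclic and maps onto the orbifold fundamental group of $E$. Hence $E$ contains at most two singular points of $\tilde Y$. The different of $\gamma\tilde D$ on $E$ has degree $2$, and its coefficients are less than $1$ by \eqref{eq-diff}. So $\tilde D$ meets $E$ at a smooth point of $\tilde Y$. Let $\Gamma$ be a component of $\tilde D$ through this point and let $j$ be its multiplicity. Put $\theta=E\cdot\Gamma\ge1$ and $u=-\tilde D\cdot\Gamma$. Note that $j\le1/\gamma<d/3$, so $d-3j\ge g$.

By \eqref{eq-b} and adjunction,
$$\frac{b\theta+3u}{d}-\frac uj=\Bigl(K_{\tilde Y}+C+E+\frac1j\tilde D\Bigr)\cdot\Gamma\ge(K_{\tilde Y}+\Gamma)\cdot\Gamma+\theta\ge-1.$$
Thus $u\le j(b\theta+d)/(d-3j)$. On the other hand $m\theta-u=D\cdot\pi(\Gamma)\le d^2/j$. Adding these, dividing by $\theta$, and using $b\ge g$, we obtain
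$$\frac{gm}{b}\le\frac{d^2}{j}+\frac{j(d+g)}{d-3j}.$$
For $j=1$ the right hand side is at most $d^2+5$. For $2\le j\le(d-g)/3$ it is at most $\frac12d^2+\frac13d^2$. Since $d\gamma-3=b/m$, the theorem follows.
\end{proof}

\section{Toric examples}\label{examples}

\begin{notn}
Let $b\le c$ be positive integers with $1+b^2+c^2=3bc$; there are solutions with $c$ arbitrarily large. Let $S=\bP(1,b^2,c^2)$. For $m=(i,j)\in\bR^2$ put
$$\xi_1=i,\qquad\xi_2=j,\qquad\xi_3=bcd-b^2i-c^2j.$$
Let $\Pi=(\xi_1,\xi_2,\xi_3\ge0)$, the polygon of $\cO_S(bcd)$, and let $\Pi_\alpha=(\xi_1,\xi_2,\xi_3\ge1/\alpha)$. All three functions equal $\frac d3$ at the point $O=(\frac d3,\frac d3)$. So $\Pi_\alpha$ is obtained by shrinking $\Pi$ towards $O$ by the factor $\sigma=1-\frac3{d\alpha}$. We write $z^m$ for the monomial with exponent $m$.
\end{notn}

The surface $S$ has a $\bQ$-Gorenstein smoothing to $\bP^2$ \cite{HP}. The sheaf $\cO_S(bcd)$ is the limit of $\cO(d)$, and its sections lift by Kawamata--Viehweg vanishing. Hence $\Pi$ contains $\binom{d+2}2$ lattice points, and $(S,D)\in\cM^\alpha_d$ whenever $D\in|\cO_S(bcd)|$ and $(S,\alpha D)$ is log canonical.

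\begin{lem}\label{lem-toric}
Let $h$ be a convex function on $\Pi$ with integer values at lattice points. Suppose that $\Pi_\alpha$ is covered by lattice polygons in $\Pi$, on each of which $h$ is integral affine. Let $\cX\to\bA^1_t$ be the toric threefold defined by the normal fan of
$$Q=\{(m,r)\mid m\in\Pi_\alpha,\ r\ge h(m)\}.$$
Let $\sD\subset\cX$ be the closure of the family of curves in $S$ defined by
$$F=\sum_{m\in\Pi\cap\bZ^2}c_mt^{h(m)}z^m,$$
with $c_m\in\bC$ general. Then the special fibre $(X,D)$ lies in $\cM^\alpha_d$.
\end{lem}

\begin{proof}
The fibre $X$ is reduced because $h$ has integral slopes. So $-(K_\cX+X)$ is the sum of the three horizontal toric divisors $B_1,B_2,B_3$. Therefore
$$\tfrac1\alpha(K_\cX+X)+\sD=\dv F+\sum_a\bigl(\xi_a(0)-\tfrac1\alpha\bigr)B_a-\sum_Y\ord_Y(F)\,Y,$$
where $Y$ runs over the components of $X$. By hypothesis, $Q$ lies in the Newton polyhedron of $F$, and each bounded facet of $Q$ lies in a facet of that polyhedron. So the toric divisor on the right has polyhedron $Q$. Hence $K_\cX+X+\alpha\sD$ is $\bR$-Cartier and ample.

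The same formula shows that the toric valuation with weight vector $w$ has log discrepancy $\alpha(\min_Qw-w(F))\ge0$. Take a toric resolution refining the normal fan of the Newton polyhedron. There the strict transform of $\sD$ is a general member of a free linear system, so it is transverse to the toric strata. Thus the pair is log canonical. Its general fibre lies in $\cM^\alpha_d$, and so its special fibre does too.
\end{proof}

\begin{ex}\label{ex-sharp}
Take $S=\bP^2$, and let $h$ be the convex piecewise affine function interpolating $\xi_1^2+\xi_2^2+\xi_3^2$ at the lattice points. It subdivides $\Pi$ into unit triangles. Each lattice point in the interior of $\Pi_\alpha$ gives a vertex of $Q$, and hence a point of $X\setminus D$ at which six components meet in a degenerate cusp. These lattice points are defined by $\xi_1,\xi_2,\xi_3\ge k+1$. So there are $h^0(\bP^2,\cO(d-3k-3))$ of them.
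\end{ex}

For Theorem~\ref{thm-wall} we need long lattice segments passing very close to $O$.

\begin{lem}\label{lem-lattice}
Let $u_0,u_1\in\bR^2$ be nonzero vectors with opposite directions, and let $\epsilon>0$. For all $d\gg0$ there are lattice points $m_0,m_1$ with $|m_i-O-du_i|<\epsilon d$ and
$$\det(m_0-O,\,m_1-O)=\pm\tfrac g3,$$
where the sign can be prescribed. The vector $m_1-m_0$ is primitive.
\end{lem}

\begin{proof}
The directions of the primitive vectors in any nonzero residue class modulo $3$ are dense. So we can choose a primitive $e=(e_1,e_2)\in\bZ^2$ with $e_1\not\equiv e_2\bmod3$ and direction close to that of $u_0$. We can also choose coprime positive integers $a_0\equiv1$ and $a_1\equiv-1\bmod3$ with $a_0/a_1$ close to $|u_0|/|u_1|$. Complete $e$ to a basis $e,f$ of $\bZ^2$. If $3\nmid d$, we arrange $f\equiv-(d,d)\bmod3$ by adding a multiple of $e$ and changing the sign.

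Let $n_0,n_1$ be integers with $a_0n_1-a_1n_0=\pm1$. Then
$$m_0=O+n_0e+\tfrac g3a_0f,\qquad m_1=O-n_1e-\tfrac g3a_1f$$
are lattice points with the required determinant. We may add any multiple of $(a_0,a_1)$ to $(n_0,n_1)$. Choose it so that $n_0|e|$ is within a bounded distance of $d|u_0|$. This gives the approximation. Finally, $m_1-m_0$ is primitive because $m_0-O\in\frac g3\bZ^2$ and $\det(m_0-O,m_1-m_0)=\pm\frac g3$.
\end{proof}

We apply this to segments of negative slope. With the appropriate sign, the line through $m_0$ and $m_1$ has a primitive integral equation
$$\ell=pi+qj-n=0,\qquad p,q>0,\qquad m_0-m_1=\pm(q,-p),\qquad\ell(O)=\tfrac g3.$$

\begin{proof}[Proof of Theorem~\ref{thm-wall}(2)]
Choose $(b,c)$ with $\lambda_1c^2/(c^2+1)>1$, and put $\tau=3c/b-1$. The line through $O$ with normal vector $(1,\tau)$ meets $\Pi$ in the segment from the vertex $(dc/b,0)$ to the point $(0,dc/(3c-b))$. The sum of these two intercepts is $3dc^2/(c^2+1)$.

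Increase the second coordinate of the normal vector slightly. Apply Lemma~\ref{lem-lattice} to two interior points of $\Pi$ close to the ends of the new segment. For a suitable fixed $\epsilon>0$ and all $d\gg0$, we obtain $m_0,m_1\in\Pi$ and $\ell$ as above, with $q/p$ close to $\tau$ and
\begin{equation}\label{eq-pq}
\lambda_1\frac{p+q}{3d}>1+\epsilon,\qquad\epsilon<\lambda_2\frac{q-\tau p}{3d}<\frac12.
\end{equation}
The triangle $\Pi_\alpha$ has diameter tending to zero. So it is covered by two lattice triangles in $\Pi$ with common base $[m_0,m_1]$. Lemma~\ref{lem-toric} applies to $h=\max(0,-\ell)$ and gives a pair $(X,D)\in\cM^\alpha_d$.

At the vertices of $\Pi_\alpha$ corresponding to $(0,0)$ and $(dc/b,0)$, the function $\ell$ takes the values
$$\tfrac13\bigl(g-\sigma d(p+q)\bigr)\qquad\text{and}\qquad\tfrac13\bigl(g-\sigma d(q-\tau p)\bigr).$$
We have $\sigma=(1+o(1))\lambda g/(3d^2)$. By \eqref{eq-pq}, the first value is negative and the second is positive. At the third vertex $\ell>\ell(O)>0$. Hence $X=Y_0\cup Y_1$, where $Y_0$ is the $(p,q)$-weighted blowup of $S$ at a smooth point and $Y_1=\bP(1,p,q)$. In particular $\dim\Aut X\le\dim\Aut S+4+q/p$, which is bounded independently of $d$. The polyhedron $Q$ is simple, so $K_X$ and $D$ are $\bQ$-Cartier.

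The lattice points of $\Pi$ give independent sections of $\cO_X(D)$. The polygon of $D|_{Y_1}$ is the triangle $(i,j\ge0,\ \ell\le0)$. Each of its lattice points with $\ell<0$ gives a section vanishing on the double curve, which extends by zero to $X$. By the lower bound for $q-\tau p$ in \eqref{eq-pq}, this triangle protrudes from $\Pi$ beyond the vertex $(dc/b,0)$. The protruding part contains at least $\epsilon'd^2$ lattice points, for a fixed $\epsilon'>0$. So
$$h^0(\cO_X(D))\ge\binom{d+2}2+\epsilon'd^2.$$
For pairs in $\cM_d$ we have $h^0(\cO_X(D))=\binom{d+2}2$, by \cite[Lemma 11.2]{Ha1}. Hence $(X,D)\notin\cM_d$. The pairs $(X,D')$ with $D'\in|D|$ close to $D$ are $\alpha$-stable. For $d\gg0$ they form a family of dimension greater than $\dim\cM^\alpha_d=\binom{d+2}2-9$. So another component of $\cK^\alpha$ passes through $(X,D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-wall}(3)]
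Take $S=\bP^2$ and put $s=\frac d3-\frac1\alpha$. The hypotheses give $10/d<s<\frac23$ for $d\gg0$. The vertices of $\Pi_\alpha$ are
$$O+s(-1,-1),\qquad O+s(2,-1),\qquad O+s(-1,2).$$

\emph{The pair.} Apply Lemma~\ref{lem-lattice} with $u_0=-u_1=(0.04,-0.03)$ and $\epsilon$ very small. We obtain $m_0,m_1$ and a function $\ell_1$ with $\ell_1(O)=\frac13$, whose linear part $w_1$ is approximately $(0.06d,0.08d)$. On the line $\ell_1=-1$ there is a lattice point $m_2$ such that $m_2-m_0$ equals $\theta(m_1-m_0)$, up to an error of order $1/d$, with $1\le\theta\le2$. The vectors $m_1-m_0$ and $m_2-m_0$ form a basis of $\bZ^2$. Define an integral affine function $\ell_2$ by
$$m=m_0+\ell_2(m)(m_1-m_0)-\ell_1(m)(m_2-m_0).$$
Its linear part $w_2$ is approximately $\theta w_1$, and $\ell_2-\theta\ell_1$ is close to $\frac12$ on $\Pi_\alpha$.

It follows that the lines $\ell_1=0$ and $\ell_2=0$ do not meet on $\Pi_\alpha$. Both functions are negative at the first vertex, where $\ell_1<-1$, and positive at the other two. So the lines cut $\Pi_\alpha$ into three cells. These lie in the lattice triangles with vertices
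$$\{m_0,m_1,(0,d)\},\qquad\{m_0,m_1,m_2\},\qquad\{m_0,m_2,(0,0)\}.$$
On these triangles the function $h=\max(0,-\ell_1)+\max(0,-\ell_2)$ equals $0$, $-\ell_1$ and $-\ell_1-\ell_2$ respectively. Lemma~\ref{lem-toric} gives $(X,D)\in\cM^\alpha_d$ with $X=Y_0\cup Y_1\cup Y_2$, numbered in the same order. The set
$$W=\{m\in\Pi\cap\bZ^2\mid\ell_1(m)>0>\ell_2(m)\}$$
is nonempty. Indeed, it contains $3m_0-m_1-m_2$, which is approximately $O+(3+2\theta)du_0$.

\emph{Deformations of $X$.} We claim that $h^0(T_X)\le10$. The vector fields of weight zero form a space of dimension $3\cdot2-2=4$. Those of nonzero weight restrict to the components, where they are spanned by Demazure roots preserving the double curves. Both $w_1$ and $w_2$ have slope between $1$ and $2$. So $Y_0$ has three such roots, namely the roots $m$ of $\bP^2$ with $w_1(m)\ge0$. The surface $Y_2$ has three, namely $(-1,0)$, $(0,-1)$ and $(1,-1)$. A root of $Y_1$ would be one of these last three and satisfy $w_2(m)\ge0$, which is impossible. This proves the claim.

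By Theorem~\ref{thm-tree}, the versal $\bQ$-Gorenstein deformation of $X$ has smooth base. Its general fibre is $\bP^2$, so the base has dimension $h^0(T_X)-8\le2$. The polyhedron
$$\{(m,r_1,r_2)\mid \xi_a(m)\ge1/\alpha,\ r_i\ge0,\ r_i+\ell_i(m)\ge0\}$$
defines a toric deformation of $X$ over $\bA^2_{s_1,s_2}$. Locally on $X$ it is pulled back from a one-parameter toric family, so it is $\bQ$-Gorenstein. Along the $i$th double curve it has equation $xy=s_i$. Hence its Kodaira--Spencer map is injective, and it is versal. Replacing $1/\alpha$ by $0$ in the inequalities defines a divisorial sheaf $\sL$ on this family which extends $\cO_X(D)$.

\emph{Deformations of $(X,D)$.} Since $\alpha$ is irrational, the universal family over $\cM_d^\alpha$ is $\bQ$-Gorenstein, and near $X$ its divisor is Cartier on the index one covers. As $H^1(\cO_X)=0$, that divisor is locally defined by a section of $\sL$. Consider the scheme of pairs consisting of a point of $\bA^2$ and a section of $\sL$ on its fibre. Let $Z$ be the closure of the locus $s_1s_2\ne0$ in this scheme. By versality, a neighbourhood of our pair in $Z$ is smooth over $\cM^\alpha_d$.

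Over an integral base dominating $\bA^2$, a sum $\sum_{m\in\Pi\cap\bZ^2}a_mz^m$ is a section of $\sL$ exactly when it is regular on the open tori of $Y_0$, $Y_1$ and $Y_2$. This means that the coefficients
$$a_m,\qquad a_ms_1^{\ell_1(m)},\qquad a_ms_1^{\ell_1(m)}s_2^{\ell_2(m)}$$
are regular. So $Z$ is the spectrum of the ring generated by these monomials and $s_1,s_2$. For $m\notin W$, one of the three monomials divides the other two, and it contributes a free coordinate. For $m\in W$, all three vanish at our pair, which is the limit along the arc $s_1=s_2=t$, $a_m=c_mt^{h(m)}$.

Thus, up to a smooth factor, the normalisation of $Z$ at our pair is the toric singularity of the cone
$$\{t_1,t_2\ge0,\quad v_m\ge0,\quad v_m+\ell_1(m)t_1+\ell_2(m)t_2\ge0\quad(m\in W)\}.$$
This cone has dimension $2+|W|$. It has $2+2|W|$ facets, because each form $\ell_1(m)t_1+\ell_2(m)t_2$ takes both signs on the quadrant. So it is not simplicial. The singularity is not $\bQ$-factorial, and hence is not a quotient singularity.
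\end{proof}

\end{document}
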